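\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Exact field theory of non-Hermitian disordered wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson transitions in nonreciprocal wires have been described by replica nonlinear sigma models that require many channels, a gradient expansion, and a continuation from integer replica number.
Here, we remove these three approximations for Dirac wires with isotropic white-noise disorder and a normal mean transfer generator.
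For all 38 symmetry classes and any number of channels, we write the replica partition function exactly as a nonlinear sigma model on the classifying space, with the replica number as a real parameter.
Its replica limit is a finite-dimensional Gibbs integral, which gives every Lyapunov exponent in the $\mathbb{Z}$ classes.
In the $\mathbb{Z}_2$ classes, including the symplectic Hatano-Nelson model, we prove that the signed inverse localization length is the product of the channel masses times a positive analytic function.
Isotropic disorder therefore never moves these transitions.
For $N$ equivalent symplectic channels, the localization length grows exponentially in $N$, with a rate that we obtain in closed form.
We also prove an error-function scaling law for the point-gap invariants of a ring.
\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder localizes coherent waves~\cite{Anderson}, and the transitions out of the localized phase are organized by dimension, symmetry, and topology~\cite{EversMirlin}.
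Nonlinear sigma models encode the symmetry in a target manifold and the topology in an additional term of the action.
They are usually derived by a saddle-point analysis, and so they relate microscopic parameters to observables only approximately.

Non-Hermiticity enlarges the number of symmetry classes to 38~\cite{KSUS} and permits delocalization in one dimension, as found by Hatano and Nelson~\cite{HN}.
This transition is tied to a $\mathbb{Z}$ point-gap invariant.
A $\mathbb{Z}_2$ counterpart occurs in the symplectic Hatano-Nelson model~\cite{OKSS,KR}.
Building on the correspondence with Hermitized systems~\cite{Luo}, Chen, Kawabata, Kulkarni, and Ryu~\cite{CKKR} classified the replica target manifolds of all 38 classes.
They derived the action of the $N$-flavor Hatano-Nelson model at large $N$.
For the symplectic model, they inferred the renormalization-group flow from the classification, without computing the couplings.
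They also showed, for a random-matrix example, that continuing from integer replica number can give a wrong answer.
Later work has obtained spectral statistics in zero dimension~\cite{CXLR,XCR} and critical wave-function correlations of the Hatano-Nelson chain~\cite{LZZ}; see Ref.~\cite{review} for a review.

For multichannel wires, the closest results concern the Hermitized problems.
With isotropic disorder, the Lyapunov spectrum is known when the mean mass vanishes or is a scalar~\cite{Newman,BMSA,BFGM,LSS}.
In the $\mathbb{Z}_2$ classes no scalar mass exists, and these solutions describe only the critical point.
The departure from criticality is attributed to kinks of the sigma-model field~\cite{GRV,ABK}, whose bare couplings were computed in the self-consistent Born approximation~\cite{ABK}.
Morimoto, Furusaki, and Mudry deduced qualitative phase diagrams from the connected components of the classifying spaces~\cite{MFM}.
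Grabsch and Texier solved chiral wires whose mean mass is proportional to the disorder covariance, using an equilibrium distribution for a matrix Riccati equation, and proposed the $\mathbb{Z}_2$ classes as a further problem~\cite{GT}.
To our knowledge, the localization length of an isotropically disordered $\mathbb{Z}_2$ wire with nonzero mean mass has not been found for general channel number.

In this work, we construct an exact field theory of non-Hermitian Dirac wires (Sec.~\ref{sec:NLSM}).
Its target manifold lives in channel space rather than replica space (Table~\ref{tab}), so that the replica limit is an ordinary derivative.
We apply it to the multichannel Hatano-Nelson model with channel-dependent nonreciprocity (Sec.~\ref{sec:HN}).
We then determine the phase diagram and localization length of the $\mathbb{Z}_2$ classes (Sec.~\ref{sec:Z2}).
For many symplectic channels, the inverse localization length vanishes to all orders in $1/N$, and we compute its exponential rate.
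Finally, we derive the finite-size scaling of the point-gap invariants (Sec.~\ref{sec:FSS}).

\section{Nonlinear sigma model}
\label{sec:NLSM}

In Sec.~\ref{sub:T}, we define the wires and their transfer matrices.
We state the field theory and its replica limit in Sec.~\ref{sub:replica}, derive them in Sec.~\ref{sub:der}, and list the target manifolds in Sec.~\ref{sub:class}.

\subsection{Transfer matrix}
\label{sub:T}

We study the $m$-component Dirac Hamiltonian
\begin{equation}
H=-\ii\Sigma\,\partial_x+M+V(x),\qquad \Sigma=\Sigma^\dag,\quad \Sigma^2=1,
\end{equation}
with a constant matrix $M$ and a random potential $V$ of zero mean.
The solutions of $H\psi=E\psi$ are $\psi(x)=T_x\psi(0)$, where
\begin{equation}
\partial_xT_x=X(x)T_x,\qquad X(x)\coloneqq\ii\Sigma\,[E-M-V(x)].
\label{eq:T}
\end{equation}
We take $E$ such that $H-E$ has the symmetry of the class.
In classes A, AI$^\dag$, and AII$^\dag$, every complex $E$ is allowed.

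The symmetries of the 38-fold way relate $H$ to $H^*$, $H^T$, $H^\dag$, or $H$ by a sign and a constant unitary matrix~\cite{KSUS}.
Since $H-E=-\ii\Sigma(\partial_x-X)$, they require $X$ to equal $uX^*u^{-1}$, $-uX^Tu^{-1}$, $-uX^\dag u^{-1}$, or $uXu^{-1}$, respectively, with unitary $u$.
Each of these maps preserves commutators and commutes with $\dag$.
The allowed $X$ thus form a real Lie algebra
\begin{equation}
\fg=\fp\oplus\fk
\end{equation}
that splits into Hermitian ($\fp$) and anti-Hermitian ($\fk$) parts.
This is the only property of the class that enters the derivation.
We write $G$ and $K$ for the connected groups of $\fg$ and $\fk$, and use the norm $\|X\|^2=\tr X^\dag X$.

Throughout this work, we assume
\begin{equation}
X(x)=A+B+\sqrt{D_p}\sum_a X_a\,\xi_a(x)+\sqrt{D_k}\sum_b Y_b\,\xi'_b(x),\qquad [A,B]=0.
\label{eq:model}
\end{equation}
Here, $A\in\fp$ and $B\in\fk$ are constant, and $\{X_a\}$ and $\{Y_b\}$ are orthonormal bases of $\fp$ and $\fk$.
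The $\xi_a,\xi'_b$ are independent unit white noises in the Stratonovich sense, and $D_p,D_k>0$.
We call $A$ the mass and set $D\coloneqq(D_p+D_k)/2$.
The Gaussian weight $\exp[-\int dx\,\tr V^\dag V/(2D)]$ on the symmetry class corresponds to $D_p=D_k=D$.
Conjugation by $e^{Bx}$ preserves $A$ and the law of the noise, so $e^{-Bx}T_x$ is distributed as the solution with $B=0$.

\subsection{Replica field theory}
\label{sub:replica}

The field takes values in the space of normalized masses, or classifying space,
\begin{equation}
\cM\coloneqq\{Q\in\fp:\ Q^2=1\},\qquad \Pi\coloneqq(1+Q)/2.
\end{equation}
We assume that $\cM$ is nonempty, i.e., that the clean wire admits a point gap.
We call its connected components $\cM_\kappa$ sectors, and denote their dimensions by $d_\kappa$.
A matrix $T\in G$ maps $Q$ to the Hermitian involution $T\cdot Q$ whose $+1$ eigenspace is $T\Ran\Pi$.
It multiplies volumes in this subspace by $e^{\Phi}$, where
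\begin{equation}
\Phi(T,Q)\coloneqq\tfrac12\log\det\big(\Pi T^\dag T\Pi\big|_{\Ran\Pi}\big).
\end{equation}

For $Q_0\in\cM_\kappa$, a continuous function $f$ on $\cM_\kappa$, and real $n$, we define
\begin{equation}
Z_n\coloneqq\big\langle e^{2n\Phi(T_L,Q_0)}f(T_L\cdot Q_0)\big\rangle .
\end{equation}
This includes the replica partition function $\langle|\det(E-H)|^{2n}\rangle$ of Ref.~\cite{CKKR} for a wire with two ends.
Indeed, impose $\psi(0)\in\Ran\Pi_0$ and $\Pi_1\psi(L)=0$, with projectors of equal rank.
The characteristic function, whose zeros are the eigenvalues, is the determinant of $\Pi_1T_L:\Ran\Pi_0\to\Ran\Pi_1$.
For $n\geq0$, its $2n$th absolute moment is $Z_n$ with $f(Q)=|\det(\Pi_1:\Ran\Pi\to\Ran\Pi_1)|^{2n}$.

Let $h(Q)\coloneqq\tr A\Pi$, and let $\Delta$ be the Laplacian on $\cM_\kappa$ for the metric induced by $\|\cdot\|$.
The quantity $v_\kappa\coloneqq\sum_a(\tr X_a\Pi)^2$ is constant on $\cM_\kappa$.
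For every $m$, $L$, and real $n$, we show
\begin{align}
Z_n&=\int_{Q(0)=Q_0}\!\mathcal{D}Q\; e^{-S_n[Q]}\,e^{[h(Q(L))-h(Q_0)]/(2D)}\,f\big(e^{BL}\cdot Q(L)\big),
\label{eq:Zn}\\
S_n[Q]&=\int_0^L\!dx\left[\frac{\|\partial_xQ\|^2+\|[A,Q]\|^2}{16D}+2\Delta h-2nh-nD_p(d_\kappa+2nv_\kappa)\right].
\label{eq:S}
\end{align}
The measure and the kinetic term together stand for the Wiener measure with generator $4D\Delta$.
The replica number appears only as the strength of an external field and in a constant.
The replica limit gives, for every $Q_0\in\cM_\kappa$, both almost surely and in the mean,
\begin{equation}
\Lambda_\kappa\coloneqq\lim_{L\to\infty}\frac{\Phi(T_L,Q_0)}{L}
=\frac{D_p}{2}\,d_\kappa+\frac{\int_{\cM_\kappa}dQ\;h\,e^{h/D}}{\int_{\cM_\kappa}dQ\;e^{h/D}},
\label{eq:Lambda}
\end{equation}
where $dQ$ is the normalized invariant measure.

\subsection{Derivation}
\label{sub:der}

We may set $B=0$.
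Fix $Q\in\cM$.
Because $X-QXQ=\frac12[Q,[Q,X]]$, both $\fp$ and $\fk$ split orthogonally into an even part, which commutes with $Q$, and an odd part, which anticommutes with $Q$.
The map $X\mapsto Y=XQ=\frac12[X,Q]$ is an isometry from the odd part of $\fp$ onto that of $\fk$.

The curve $e^{tY}\cdot Q=e^{2tY}Q$ has initial velocity $2X$.
Linearizing $Q^2=1$ allows only odd tangent vectors, so each $K$ orbit is open in $\cM$ and is a sector.
The curve is a geodesic, since its acceleration commutes with its position.
A general $X\in\fp$ moves $Q$ with velocity $X-QXQ$, which is tangent to the orbit.
Hence $G$ preserves each sector.
For $X=A$, this velocity is $4\nabla h$.

The relation $\Phi(T'T,Q)=\Phi(T',T\cdot Q)+\Phi(T,Q)$ and the independence of the increments give $Z_n=(e^{L\cL_n}f)(Q_0)$.
With $F_X(t)\coloneqq e^{2n\Phi(e^{tX},Q)}f(e^{tX}\cdot Q)$, the Stratonovich generator is
\begin{equation}
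\cL_nf(Q)=F_A'(0)+\frac{D_p}{2}\sum_aF_{X_a}''(0)+\frac{D_k}{2}\sum_bF_{Y_b}''(0).
\end{equation}
The first term is $4\nabla h\cdot\nabla f+2nhf$.
The sums do not depend on the orthonormal bases, which we therefore adapt to $Q$.

Even generators fix $Q$.
They give $F_Y''(0)=0$ for $Y\in\fk$ and $F_X''(0)=(2n\tr X\Pi)^2f$ for $X\in\fp$.

Odd $Y\in\fk$ have $\Phi=0$ and generate mutually orthogonal geodesics of speed 2, so that $\sum F_Y''(0)=4\Delta f$.
For odd $X\in\fp$ and $Y=XQ$, the subspaces $e^{tX}\Ran\Pi$ and $e^{tY}\Ran\Pi$ are the graphs of $\tanh tX$ and $\tan tX$ over $\Ran\Pi$.
They agree up to $O(t^3)$.
Moreover, for $\|X\|=1$,
\begin{equation}
\Phi(e^{tX},Q)=\tfrac12\tr[\Pi\log\cosh 2tX]=t^2/2+O(t^4).
\end{equation}
Thus $F_X''(0)=F_Y''(0)+2nf$.
Collecting the terms, we obtain
\begin{equation}
\cL_n=4D\Delta+4\nabla h\cdot\nabla+2nh+nD_p(d_\kappa+2nv_\kappa).
\label{eq:L}
\end{equation}
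The first two terms equal
\begin{equation}
\cL_0=4De^{-h/D}\,\nabla\cdot e^{h/D}\nabla
=e^{-h/(2D)}\left[4D\Delta-\frac{\|\nabla h\|^2}{D}-2\Delta h\right]e^{h/(2D)},
\end{equation}
and $\|\nabla h\|^2=\|[A,Q]\|^2/16$.
The Feynman-Kac formula now gives Eqs.~\eqref{eq:Zn} and \eqref{eq:S}.

The process $Q_x=T_x\cdot Q_0$ has the elliptic generator $\cL_0$ on a compact connected manifold.
It is therefore ergodic, with stationary density proportional to $e^{h/D}$.
Reading off the drift of $\Phi$ from the term of Eq.~\eqref{eq:L} linear in $n$, we have the It\^o equation
\begin{equation}
d\Phi=\left[h(Q_x)+\tfrac12D_pd_\kappa\right]dx+\sqrt{D_p}\sum_a\tr(X_a\Pi_x)\,\xi_a\,dx .
\label{eq:Ito}
\end{equation}
The last term is a martingale with bounded coefficients, and its integral is $o(L)$ almost surely.
The ergodic theorem then proves Eq.~\eqref{eq:Lambda}.

This last step is Furstenberg's formula~\cite{Furstenberg}.
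The model is solvable because the stationary measure is explicit on $\cM_\kappa$, where the mass generates a gradient flow for the metric in which the disorder diffuses.
For real lines, the same mechanism gives the familiar orientation distribution of a Brownian rod in an irrotational flow.

\subsection{Classification}
\label{sub:class}

\begin{table}[t]
\caption{Transfer-matrix algebras and exact target manifolds.
The Hermitized classes are those of Ref.~\cite{CKKR}, and the algebras are those of the corresponding Hermitian wires~\cite{BFGM,LSS}.
In the first three rows, $k=0,\dots,N$ labels the sectors.
The next two rows have two sectors, and the others have one.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Class & Hermitization & $\fg$ & Target manifold & $d_\kappa$\\ \hline
A & AIII & $\mathfrak{gl}(N,\mathbb{C})$ & $\mathrm{U}(N)/\mathrm{U}(k)\times\mathrm{U}(N-k)$ & $2k(N-k)$\\
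AI & BDI & $\mathfrak{gl}(N,\mathbb{R})$ & $\mathrm{O}(N)/\mathrm{O}(k)\times\mathrm{O}(N-k)$ & $k(N-k)$\\
AII & CII & $\mathfrak{gl}(N,\mathbb{H})$ & $\mathrm{Sp}(N)/\mathrm{Sp}(k)\times\mathrm{Sp}(N-k)$ & $4k(N-k)$\\ \hline
AII$^\dag$, D & DIII & $\mathfrak{so}(2N,\mathbb{C})$ & $\mathrm{O}(2N)/\mathrm{U}(N)$ & $N(N-1)$\\
BDI, DIII$^\dag$ & D & $\mathfrak{so}(N,N)$ & $\mathrm{O}(N)$ & $N(N-1)/2$\\ \hline
AI$^\dag$, C & CI & $\mathfrak{sp}(2N,\mathbb{C})$ & $\mathrm{Sp}(N)/\mathrm{U}(N)$ & $N(N+1)$\\
AIII & A & $\mathfrak{u}(N,N)$ & $\mathrm{U}(N)$ & $N^2$\\
CII, CI$^\dag$ & C & $\mathfrak{sp}(N,N)$ & $\mathrm{Sp}(N)$ & $N(2N+1)$\\
CI, BDI$^\dag$ & AI & $\mathfrak{sp}(2N,\mathbb{R})$ & $\mathrm{U}(N)/\mathrm{O}(N)$ & $N(N+1)/2$\\
DIII, CII$^\dag$ & AII & $\mathfrak{so}^*(4N)$ & $\mathrm{U}(2N)/\mathrm{Sp}(N)$ & $N(2N-1)$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the ten target manifolds.
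The remaining classes reduce to one row, or two copies of a row, according to their Hermitization~\cite{CKKR}.

To interpret $\Lambda_\kappa$, let $\omega_Q$ be the exterior product of an orthonormal basis of $\Ran\Pi$.
Let $\rho_\kappa$ be the representation of $G$ on the span of the $\omega_Q$ with $Q\in\cM_\kappa$.
Then $e^{\Phi(T,Q)}=\|\rho_\kappa(T)\omega_Q\|$.
Finitely many $\omega_Q$ span this space, and so
\begin{equation}
\Lambda_\kappa=\lim_{L\to\infty}L^{-1}\log\|\rho_\kappa(T_L)\|_{\mathrm{op}}.
\label{eq:norm}
\end{equation}
Except in the two rows with two sectors, this norm is the product of the $\tr\Pi$ largest singular values of $T_L$.
Thus $\Lambda_\kappa$ is the sum of that many leading Lyapunov exponents.
The two exceptional rows are the subject of Sec.~\ref{sec:Z2}.

\section{Hatano-Nelson model}
\label{sec:HN}

In the three $\mathbb{Z}$ rows, Eq.~\eqref{eq:Lambda} determines the whole Lyapunov spectrum for any mass:
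\begin{equation}
\lambda_k=(\Lambda_k-\Lambda_{k-1})/\eta,\qquad k=1,\dots,N.
\label{eq:lambdak}
\end{equation}
Here, $\eta=2$ in the quaternion case, whose exponents are doubly degenerate, and $\eta=1$ otherwise.
The $k$th transition, $\lambda_k=0$, is a crossing between the sectors $k$ and $k-1$.

In class A, let $a_1,\dots,a_N$ be the eigenvalues of $A$.
The Harish-Chandra formula~\cite{HC} states that $\int_{\cM_k}dQ\,e^{h/D}$ is a constant times $D^{k(N-k)}\sum_{|J|=k}w_J$, where
\begin{equation}
w_J\coloneqq\frac{e^{a_J/D}}{\prod_{i\in J,\,j\notin J}(a_i-a_j)},\qquad a_J\coloneqq\sum_{i\in J}a_i,
\end{equation}
and $J$ runs over subsets of $\{1,\dots,N\}$.
Differentiation with respect to $1/D$ gives
\begin{equation}
\Lambda_k=(D_p-D)\,k(N-k)+\frac{\sum_{|J|=k}a_Jw_J}{\sum_{|J|=k}w_J}.
\end{equation}
Coinciding $a_j$ are treated by continuity.
For example, take $\Sigma=\sigma_z$, $M=\ii\gamma\sigma_z$, and $D_p=D_k$, which keeps both Fermi points of the Hatano-Nelson chain.
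Then $A=\gamma-\sigma_z\,\mathrm{Im}\,E$, and $\lambda_{1,2}=\gamma\pm\mathrm{Im}\,E\,\coth(\mathrm{Im}\,E/D)$.

The model of Ref.~\cite{CKKR} has $\Sigma=1$, $M=\ii\gamma$, and $D_p=D_k=g^2/(2N)$.
Its mass is a scalar, and we recover the known equidistant spectrum~\cite{Newman,BMSA}, $\lambda_k=\gamma-\mathrm{Im}\,E+D(N+1-2k)$.
The winding number per flavor is the fraction of positive exponents minus $1/2$ (see Sec.~\ref{sec:FSS}).
At $E=0$ and large $N$, it is therefore $W=\gamma/g^2$ for $|\gamma|<g^2/2$.
Reference~\cite{CKKR} gives $W=\gamma/(2\sqrt{\gamma^2+g^2})$, using the saddle-point amplitude $g$.
Keeping the momentum integral in the saddle-point equation changes that amplitude to $\sqrt{g^4/4-\gamma^2}$, and the two results then agree.

\section{Symplectic Hatano-Nelson model}
\label{sec:Z2}

We now turn to the two $\mathbb{Z}_2$ rows.
In suitable bases, the masses and a polynomial $P$ on them are
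\begin{equation}
\begin{aligned}
\mathfrak{so}(2N,\mathbb{C}):&\quad A=\ii\alpha,\quad \alpha=-\alpha^T\in\mathbb{R}^{2N\times2N},&&P(A)\coloneqq\operatorname{Pf}\alpha,\\
\mathfrak{so}(N,N):&\quad A=\begin{pmatrix}0&\alpha\\ \alpha^T&0\end{pmatrix},\quad \alpha\in\mathbb{R}^{N\times N},&&P(A)\coloneqq\det\alpha.
\end{aligned}
\label{eq:basis}
\end{equation}
The eigenvalues of $A$ are $\pm a_1,\dots,\pm a_N$, and we choose the signs so that $P(A)=\prod_ja_j$.
The sectors are $\cM_\pm=\{Q:P(Q)=\pm1\}$.

The representations $\rho_\pm$ act on self-dual and anti-self-dual $N$-forms, with highest weights $(1,\dots,1,\pm1)$.
In the Cartan decomposition, $T$ has singular values $e^{\pm x_j}$ with $x_1\geq\dots\geq x_{N-1}\geq|x_N|$, and $\log\|\rho_\pm(T)\|_{\mathrm{op}}=x_1+\dots+x_{N-1}\pm x_N$.
By Eq.~\eqref{eq:norm},
\begin{equation}
\lambda\coloneqq(\Lambda_+-\Lambda_-)/2
\end{equation}
is the Lyapunov exponent closest to zero, with a sign.
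The typical localization length is $1/|\lambda|$, and the sign of $\lambda$ is the $\mathbb{Z}_2$ invariant (Sec.~\ref{sec:FSS}).

In Sec.~\ref{sub:Z2der}, we prove for every $N$ and $A$ that
\begin{equation}
\lambda=Nc_ND\;\Theta(A/D)\prod_{j=1}^N\frac{a_j}{D},\qquad \Theta>0,\quad\Theta(0)=1.
\label{eq:main}
\end{equation}
The function $\Theta$ is real analytic on all of $\fp$.
The constant is $c_N=1/(2N-1)!!$ for $\mathfrak{so}(2N,\mathbb{C})$ and $c_N=1/N!$ for $\mathfrak{so}(N,N)$.
We describe the phase diagram in Sec.~\ref{sub:phase} and the limit of many channels in Sec.~\ref{sub:kink}.

\subsection{Derivation}
\label{sub:Z2der}

We set $D=1$ by rescaling, and write $(A,C)\coloneqq\frac12\tr AC$ and
\begin{equation}
\cZ_\pm(A)\coloneqq\int_{\cM_\pm}dQ\;e^{(A,Q)}.
\end{equation}
Since $d_+=d_-$, Eq.~\eqref{eq:Lambda} reads
\begin{equation}
2\lambda=\frac{d}{dt}\log\frac{\cZ_+(tA)}{\cZ_-(tA)}\bigg|_{t=1}.
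\label{eq:lamZ}
\end{equation}

Let $\hat K$ be $\mathrm{O}(2N)$ or $\mathrm{O}(N)\times\mathrm{O}(N)$, and let $\sgn k$ be the determinant of $k\in\hat K$.
Then $P(k\cdot A)=\sgn(k)P(A)$, where $k\cdot A=kAk^{-1}$.
We use the classical identity (Appendix~\ref{app:int})
\begin{equation}
\int_{\hat K}dk\,\sgn(k)\,e^{(A,k\cdot C)}=c_NP(A)P(C)F(A,C),
\label{eq:odd}
\end{equation}
in which $F$ is real analytic and positive, with $F(0,C)=1$.
It fixes the sign of $\cZ_+-\cZ_-$.
Equation~\eqref{eq:lamZ}, however, requires the sign of a derivative.

To find it, we duplicate the integration variable, as in Ginibre's proof of correlation inequalities~\cite{Ginibre}.
For $Q\in\cM_+$ and $Q'\in\cM_-$, let $C_\epsilon\coloneqq(1+\epsilon)Q+(1-\epsilon)Q'$ and
\begin{equation}
\mathcal{J}(\epsilon)\coloneqq\iint dQ\,dQ'\,e^{(A,C_\epsilon)}=\cZ_+\big((1+\epsilon)A\big)\,\cZ_-\big((1-\epsilon)A\big).
\end{equation}
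Then $\mathcal{J}'(0)=2\lambda\,\cZ_+\cZ_-$.
Rotating both $Q$ and $Q'$ by $k\in\hat K$ leaves $\mathcal{J}(\epsilon)$ unchanged if $\sgn k=1$.
If $\sgn k=-1$, it exchanges the sectors and gives $\mathcal{J}(-\epsilon)$.
Averaging with the weight $\sgn k$ and using Eq.~\eqref{eq:odd}, we find
\begin{equation}
\frac{\mathcal{J}(\epsilon)-\mathcal{J}(-\epsilon)}{2}=c_NP(A)\iint dQ\,dQ'\,P(C_\epsilon)F(A,C_\epsilon).
\label{eq:dup}
\end{equation}

For $0<|\epsilon|\leq1$, the matrix $C_\epsilon$ is a sum of two unitary matrices with coefficients of unequal modulus, and is thus invertible.
Since $P(C_{\pm1})=\pm2^N$, the sign of $P(C_\epsilon)$ is that of $\epsilon$.
Consequently,
\begin{equation}
P(Q+Q')=0,\qquad p(Q,Q')\coloneqq\partial_\epsilon P(C_\epsilon)\big|_{\epsilon=0}\geq0 .
\label{eq:sing}
\end{equation}
Differentiating Eq.~\eqref{eq:dup} at $\epsilon=0$ gives Eq.~\eqref{eq:main} with
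\begin{equation}
\Theta(A)=\frac{\iint dQ\,dQ'\,p(Q,Q')F(A,Q+Q')}{2N\,\cZ_+(A)\cZ_-(A)} .
\end{equation}

It remains to fix the normalization.
Equation~\eqref{eq:odd} with $C\in\cM_+$ gives $\cZ_+(tA)-\cZ_-(tA)=2c_NP(A)t^N+O(t^{N+1})$.
Inserting this in Eq.~\eqref{eq:lamZ} shows $\Theta(0)=1$.
Hence $p$ does not vanish identically, and $\Theta$ is positive everywhere.

\subsection{Phase diagram}
\label{sub:phase}

The $N$-channel symplectic Hatano-Nelson model in class AII$^\dag$ is
\begin{equation}
H=-\ii\sigma_z\partial_x+\ii\,\mathrm{diag}(\gamma_1,\dots,\gamma_N)+V(x),\qquad \sigma_yV^T\sigma_y=V.
\label{eq:SHN}
\end{equation}
It has $\fg=\{X:X=-\sigma_xX^T\sigma_x\}\cong\mathfrak{so}(2N,\mathbb{C})$, $B=\ii\sigma_z\mathrm{Re}\,E$, and $a_j=\gamma_j-\mathrm{Im}\,E$.
By Eq.~\eqref{eq:main}, the localization length diverges on the lines $\mathrm{Im}\,E=\gamma_j$ and nowhere else, for every disorder strength.
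In contrast, the transition lines of Sec.~\ref{sec:HN} move with the disorder.

The vanishing of $\lambda$ on these lines also follows from the invariance of the ensemble under a reflection in $\hat K$, as in statistical topological insulators~\cite{Fulga}.
Equation~\eqref{eq:main} further excludes all other zeros and fixes the order of each zero.
If exactly $q$ of the $\gamma_j$ equal $\gamma$, the localization length diverges as $|\mathrm{Im}\,E-\gamma|^{-q}$.

In this class, $\lambda$ is an elementary function.
Equations~\eqref{eq:lamZ} and \eqref{eq:Wr} give
\begin{equation}
\lambda=D\,\frac{d}{dt}\artanh\frac{\Wr[\sinh(a_1t/D),\dots,\sinh(a_Nt/D)]}{\Wr[\cosh(a_1t/D),\dots,\cosh(a_Nt/D)]}\bigg|_{t=1},
\end{equation}
where $\Wr$ is the Wronskian in $t$.
For $N=2$, each sector is a sphere, and
\begin{equation}
\lambda=\frac{a_1+a_2}{2}\coth\frac{a_1+a_2}{D}-\frac{a_1-a_2}{2}\coth\frac{a_1-a_2}{D}.
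\end{equation}
For small mass this is $2a_1a_2/(3D)$, in agreement with Eq.~\eqref{eq:main}.

\subsection{Many channels}
\label{sub:kink}

Let all $\gamma_j$ in Eq.~\eqref{eq:SHN} equal $\gamma$, and take $N\to\infty$ at fixed
\begin{equation}
\tau\coloneqq\frac{|\gamma-\mathrm{Im}\,E|}{ND}.
\end{equation}
With $D\propto1/N$, this is the limit in which replica sigma models are derived.
In Appendix~\ref{app:kink}, we prove for $0<\tau<1$ that
\begin{equation}
\lim_{N\to\infty}\frac1N\log\frac{|\lambda|}{D}=-I(\tau),\qquad I(\tau)=\arcosh\frac1\tau-\sqrt{1-\tau^2}.
\label{eq:kink}
\end{equation}
The localization length is thus exponentially large in $N$ throughout a strip of finite width in the complex plane.
In class A, by comparison, it is only of order $1/D\propto N$ between neighboring transition lines.

In the $\mathrm{O}(n)$ sigma model, $\lambda$ is proportional to the kink fugacity near criticality~\cite{GRV,ABK}.
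We accordingly interpret $NI(\tau)$ as the action of a kink.
The rate vanishes at $\tau=1$, where the integral $\cZ_+$ undergoes the Gross-Witten transition~\cite{GW}.

\section{Finite-size scaling of point-gap invariants}
\label{sec:FSS}

We close the wire into a ring with flux $\theta$, so that the eigenvalue condition is $\det(1-e^{\ii\theta}T_L)=0$.
The point gap at $E$ is open for all $\theta$ when $T_L$ has no eigenvalue of unit modulus.
The invariant is then the sector that contains the expanding subspace of $T_L$.
In the $\mathbb{Z}$ rows, it is the number $w$ of eigenvalues outside the unit circle, divided by $\eta$.
Up to this factor and an additive convention, $w$ is the winding number of the determinant.
In the $\mathbb{Z}_2$ rows, the invariant is a sign $\nu=\pm1$.

Let $(\kappa,\kappa')$ be $(k,k-1)$ or $(+,-)$, and let $\mathcal{E}$ be the event $w\geq k$ or $\nu=+1$, respectively.
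In Sec.~\ref{sub:FSSder}, we prove
\begin{equation}
\mathrm{Prob}(\mathcal{E})=\frac12+\frac12\erf\left[(\Lambda_\kappa-\Lambda_{\kappa'})\sqrt{\frac{L}{2b(A)}}\,\right]+o(1)\qquad(L\to\infty).
\label{eq:erf}
\end{equation}
The error is uniform in $B$ and in $A$ on compact sets, so the formula covers the critical window.
The function $b$ is continuous.
It satisfies $b\geq\eta D_p$ in the $\mathbb{Z}$ rows and $b\geq2D_p$ in the $\mathbb{Z}_2$ rows, with equality when $A$ is a multiple of the identity, including $A=0$.
We discuss the consequences in Sec.~\ref{sub:flow}.

\subsection{Derivation}
\label{sub:FSSder}

Central limit theorems for matrix products with a fixed law are known~\cite{BQ}.
We give a direct argument, since we need uniformity in $A$ and $B$.

First, we express $\mathcal{E}$ through the spectral radius $r_\kappa$ of $\rho_\kappa(T_L)$.
In the $\mathbb{Z}$ rows, $r_k/r_{k-1}=|z_k|^\eta$, where the eigenvalues $z_j$ are ordered by decreasing modulus, with one from each pair in the quaternion case.
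In the $\mathbb{Z}_2$ rows, we triangularize $T_L$ within $\mathrm{SO}(2N,\mathbb{C})$ so that $|z_1|\geq\dots\geq|z_{N-1}|\geq\max(|z_N|,|z_N|^{-1})$.
The highest weights then give $r_+/r_-=|z_N|^2$, and $\nu=+1$ means $|z_N|>1$.
In all cases, $\mathcal{E}=\{r_\kappa>r_{\kappa'}\}$.

Second, we show that $\log r_\kappa-\Phi(T_L,Q)$ is bounded in probability, uniformly in $L\geq2$, $B$, and bounded $A$.
Write $T_L=U g_2T'g_1$, where $U=e^{BL}\in K$, and $g_1$, $T'$, $g_2$ are the independent increments of the $B=0$ process over $[0,1]$, $[1,L-1]$, $[L-1,L]$.
Let $\rho=\rho_\kappa$ and $S\coloneqq\rho(T')/\|\rho(T')\|_{\mathrm{op}}$.
After division by $\|\rho(T')\|_{\mathrm{op}}$, both $r_\kappa$ and $e^{\Phi}$ are at most $\|\rho(g_2)\|_{\mathrm{op}}\|\rho(g_1)\|_{\mathrm{op}}$.
They are at least
\begin{equation}
\frac{|\tr[\rho(Ug_2)S\rho(g_1)]|}{\dim\rho}\qquad\text{and}\qquad\|\rho(g_2)S\rho(g_1)\omega_Q\|,
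\end{equation}
respectively.
The squares of these two functions of $(g_1,g_2)$ are real analytic.
Neither vanishes identically, because $S^\dag$ lies in the span of $\rho(G)$ and the orbit of $\omega_Q$ spans the representation.
Since $(g_1,g_2)$ has a density on $G\times G$, both are positive almost surely.
The probability that either is at most $\epsilon$ is upper semicontinuous in $(A,U,S)$.
These parameters range over a compact set, with $S$ in the unit sphere of the span of $\rho(G)$.
By Dini's theorem, the probability tends to zero uniformly as $\epsilon\to0$.

Third, we prove a central limit theorem for $\Phi(T_L,Q)-\Phi(T_L,Q')$, again with $B=0$.
Choose $Q\in\cM_\kappa$ and $Q'\in\cM_{\kappa'}$ with $\Ran\Pi'\subset\Ran\Pi$ in the $\mathbb{Z}$ rows, and with ranges that intersect in dimension $N-1$ in the $\mathbb{Z}_2$ rows.
Such pairs commute.
They form a compact manifold that is preserved by $G$ and on which $K$ acts transitively.
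As $D_k>0$, the pair $(Q_x,Q'_x)$ is an elliptic diffusion, and it mixes exponentially, uniformly for bounded $A$.

On each sector, let $\chi$ be the smooth solution of $\cL_0\chi=\Lambda_\kappa-D_pd_\kappa/2-h$ with zero mean.
By Eq.~\eqref{eq:Ito}, $\Phi(T_x,Q)+\chi(Q_x)-\Lambda_\kappa x$ is a martingale.
The difference of the two martingales has quadratic variation $\int_0^Lq_A(Q_x,Q'_x)\,dx$, where $q_A$ is continuous in all its arguments, including $A$.
Uniform mixing shows that this integral divided by $L$ converges in mean square, uniformly in $A$, to a continuous limit $b(A)$.

To bound $b$, note that $q_A$ is a sum of squares over an arbitrary orthonormal basis of noise directions.
The direction $\Pi-\Pi'\in\fp$ moves neither $Q$ nor $Q'$.
It contributes $D_p\tr(\Pi-\Pi')^2$, which is $\eta D_p$ or $2D_p$.
If $A$ is a multiple of the identity, then $\chi=0$ and no other direction contributes.

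Along any convergent sequence $A_L\to A$, the martingale central limit theorem and the second step now give
\begin{equation}
\frac{\log(r_\kappa/r_{\kappa'})-L\,[\Lambda_\kappa(A_L)-\Lambda_{\kappa'}(A_L)]}{\sqrt L}\ \longrightarrow\ \mathcal{N}\big(0,b(A)\big)
\end{equation}
in distribution.
The limit is continuous, so the distribution functions converge uniformly.
Compactness then proves Eq.~\eqref{eq:erf}.

\subsection{Scaling flow}
\label{sub:flow}

Equation~\eqref{eq:erf} establishes the flow of the averaged invariant that underlies the two-parameter diagrams of Refs.~\cite{CKKR,ABK}, and determines its separatrices exactly.
Away from the transitions, $w$ tends to the number of positive $\lambda_k$, and $\nu$ tends to $\sgn\prod_ja_j$.
At a transition, $\mathrm{Prob}(\mathcal{E})$ tends to $1/2$.

For the model in Eq.~\eqref{eq:SHN} with all $\gamma_j=\gamma$, Eqs.~\eqref{eq:main} and \eqref{eq:erf} leave no undetermined constant:
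\begin{equation}
\langle\nu\rangle=\erf\left[\frac{ND}{(2N-1)!!}\left(\frac{\gamma-\mathrm{Im}\,E}{D}\right)^{N}\sqrt{\frac{L}{D_p}}\,\right]+o(1).
\end{equation}
More generally, the critical window around a $q$-fold line has width of order $L^{-1/(2q)}$.
The case $q=1$ gives the usual finite-size exponent 2~\cite{GRV,ABK}.
For $q>1$, the scaling function is the same, and the exponent $2q$ arises because the scaling field is the product of the masses.

\section{Discussions}

We have written the replica partition function of non-Hermitian Dirac wires as an exact nonlinear sigma model on the classifying space.
The topological Anderson transitions are crossings between its sectors.
This gives the Lyapunov spectrum of the $\mathbb{Z}$ classes, the phase diagram and localization length of the $\mathbb{Z}_2$ classes, and the scaling of both invariants.
Since only the transfer matrix enters, the Lyapunov exponents also apply to the Hermitized wires at zero energy, including superconducting wires in classes D and DIII.

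The results are limited to one dimension and to the ensembles in Eq.~\eqref{eq:model}.
For anisotropic disorder or $[A,B]\neq0$, the stationary measure is in general not the Gibbs measure found here, and the $\mathbb{Z}_2$ lines need not stay in place.
Equation~\eqref{eq:Zn} also describes a single energy.
Level correlations require several transfer matrices driven by the same disorder, and it remains to be seen whether they admit a similar solution.

\appendix

\section{Group integrals}
\label{app:int}

Here, we derive Eq.~\eqref{eq:odd}.
For $\mathfrak{so}(2N,\mathbb{C})$, let $\pm a_j$ and $\pm e_j$ be the eigenvalues of $A$ and $C$, with signs as in Sec.~\ref{sec:Z2}.
Let $\mathcal{V}\coloneqq\prod_{i<j}(a_j^2-a_i^2)(e_j^2-e_i^2)$.
The Harish-Chandra formulas for the orthogonal groups are~\cite{HC}
\begin{align}
\int_{\mathrm{SO}(2N)}dk\,e^{(A,k\cdot C)}&=\prod_{l=0}^{N-1}(2l)!\;\frac{\det[\cosh a_ie_j]+\det[\sinh a_ie_j]}{\mathcal{V}},
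\label{eq:HCD}\\
\int_{\mathrm{SO}(2N+1)}dk\,e^{(A,k\cdot C)}&=\prod_{l=0}^{N-1}(2l+1)!\;\frac{\det[\sinh a_ie_j]}{P(A)P(C)\,\mathcal{V}},
\label{eq:HCB}
\end{align}
where the matrices in the second line are padded with zeros.
A reflection changes the sign of one $e_j$, so the left side of Eq.~\eqref{eq:odd} is the $\sinh$ term of Eq.~\eqref{eq:HCD}.
Equation~\eqref{eq:odd} follows, with $F$ the integral in Eq.~\eqref{eq:HCB}.
Letting all $e_j\to t$ in Eq.~\eqref{eq:HCD} also gives, for distinct $a_j^2$,
\begin{equation}
t^{N(N-1)/2}\cZ_\pm(tA)\propto\Wr[\cosh a_1t,\dots,\cosh a_Nt]\pm\Wr[\sinh a_1t,\dots,\sinh a_Nt],
\label{eq:Wr}
\end{equation}
with a prefactor that depends on neither $t$ nor the sign.

For $\mathfrak{so}(N,N)$, we need an identity from Herz's theory of matrix Bessel functions~\cite{Herz}.
For real $N\times N$ matrices $\alpha$,
\begin{equation}
\int_{\mathrm{O}(N)}dO\,\det O\;e^{\tr\alpha^TO}=\frac{\det\alpha}{N!}\int_{\mathrm{O}(N+2)}dO\;e^{\tr\alpha^TO_{11}},
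\label{eq:Herz}
\end{equation}
where $O_{11}$ is the upper left $N\times N$ block.

To verify it, use invariance to write the left side as $\det\alpha\;\phi_1(\alpha^T\alpha)$ and the right integral as $\phi_2(\alpha^T\alpha)$, where $\phi_{1,2}$ are series in zonal polynomials.
A standard real Gaussian $N\times N$ matrix $\zeta$ satisfies $\langle\det\zeta\;e^{\tr\alpha^T\zeta}\rangle=\det\alpha\;e^{\tr\alpha^T\alpha/2}$.
Insert the polar decomposition $\zeta=O\Omega^{1/2}$.
The weight $\det\Omega/N!$ changes the Wishart law of $\Omega$ from $N$ to $N+2$ degrees of freedom.
Under the latter law, $N!\,\phi_1(\Omega^{1/2}\alpha^T\alpha\,\Omega^{1/2})$ therefore has mean $e^{\tr\alpha^T\alpha/2}$.
The polar decomposition of an $(N+2)\times N$ Gaussian matrix gives the same mean for $\phi_2$.
The Wishart average multiplies each zonal polynomial by a nonzero constant~\cite{Muirhead}, so $N!\,\phi_1=\phi_2$.

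Applying Eq.~\eqref{eq:Herz} to the first factor of $\mathrm{O}(N)\times\mathrm{O}(N)$ produces a determinant that cancels the sign of the second factor.
The remaining integrand is positive, which proves Eq.~\eqref{eq:odd}.

\section{Details on the limit of many channels}
\label{app:kink}

Here, we prove Eq.~\eqref{eq:kink}.
Since $|\lambda|$ is invariant under $\hat K$, we may take $A=DtQ_0$ with $Q_0\in\cM_+$ and $t=N\tau>0$.
We regard $\cZ_\pm(tQ_0)$ as functions of $t$ and define
\begin{equation}
\cZ\coloneqq\frac{\cZ_++\cZ_-}{2},\qquad R\coloneqq\frac{\cZ_+-\cZ_-}{\cZ_++\cZ_-},\qquad u_\pm\coloneqq t^{N(N-1)/2}\cZ_\pm .
\end{equation}
With $\varphi\coloneqq\artanh R$, we have $\lambda/D=t\varphi'$.
Section~\ref{sub:Z2der} shows that $R>0$, $R'>0$, and $R/t^N\to c_N$ as $t\to0$.

\subsection{Reduction to $R$}

Crum's theorem~\cite{Crum} states that, if $f_j''=a_j^2f_j$, then $\psi=\Wr[f_1,\dots,f_N,1]/\Wr[f_1,\dots,f_N]$ satisfies $\psi''=-2(\log\Wr[f_1,\dots,f_N])''\psi$.
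For $f_j=\cosh a_jt$, Eq.~\eqref{eq:Wr} shows that $\psi$ is proportional to $R$.
Letting the $a_j$ coalesce, we obtain
\begin{equation}
R''=\left[\frac{N(N-1)}{t^2}-2(\log\cZ)''\right]R,
\label{eq:ODE}
\end{equation}
or equivalently
\begin{equation}
u_+^2(\log u_+)''=u_-^2(\log u_-)''.
\label{eq:bilinear}
\end{equation}
Since $(\log\cZ)''$ is a variance, Eq.~\eqref{eq:ODE} gives $(t^NR'-Nt^{N-1}R)'\leq0$.
Therefore,
\begin{equation}
tR'\leq NR,\qquad R\leq c_Nt^N.
\label{eq:Rup}
\end{equation}

We next use the radial integration formula on $\mathrm{SO}(2N)/\mathrm{U}(N)$~\cite{Helgason}, which also appears in the random-matrix calculation of Ref.~\cite{CKKR}.
With $k=\lfloor N/2\rfloor$, it states that $(Q_0,Q)=N-2\sum_{l=1}^k(1-x_l)$, where $x_l\in[-1,1]$ have joint density proportional to
\begin{equation}
\prod_{l<l'}(x_l-x_{l'})^4\prod_l(1-x_l)^{2(N-2k)}.
\label{eq:Jacobi}
\end{equation}
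The substitution $s_l=t(1-x_l)$ extracts exactly the power $t^{-N(N-1)/2}$, and so
\begin{equation}
u_+\propto e^{Nt}\int_{0\leq s_1\leq\dots\leq s_k\leq2t}d^ks\;\prod_{l<l'}(s_l-s_{l'})^4\prod_ls_l^{2(N-2k)}e^{-2s_l}.
\end{equation}
The integrand is log-concave on a convex set of $(s,t)$.
Marginals of log-concave functions are log-concave~\cite{Prekopa}, and hence $(\log u_+)''\leq0$.
Equation~\eqref{eq:bilinear} then gives $2\varphi''=(1-u_+^2/u_-^2)(\log u_+)''\geq0$.
As $\varphi(0)=0$, we have $t\varphi'\geq\varphi\geq R$.
Together with Eq.~\eqref{eq:Rup}, this yields
\begin{equation}
R\leq\frac{\lambda}{D}\leq\frac{NR}{1-R^2}.
\end{equation}
It thus suffices to prove $N^{-1}\log R(N\tau)\to-I(\tau)$.

\subsection{Exponential rate}

We have $\cZ_+/2\leq\cZ\leq\cZ_+$.
The Laplace principle for the log gas in Eq.~\eqref{eq:Jacobi} gives, with $x=\cos\vartheta$,
\begin{equation}
\mathcal{F}(\tau)\coloneqq\lim_{N\to\infty}\frac{\log\cZ(N\tau)}{N^2}=\max_\mu\Big[\tau m_1-\sum_{j\geq1}\frac{m_j^2}{j}\Big],\qquad m_j\coloneqq\int\cos j\vartheta\,d\mu,
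\end{equation}
where $\mu$ runs over probability measures on $[0,\pi]$.
This is the Gross-Witten variational problem~\cite{GW}.
Its solution is $\mathcal{F}=\tau^2/4$ for $\tau\leq1$ and $\mathcal{F}=\tau-\frac12\log\tau-\frac34$ for $\tau\geq1$.
By convexity, $N^{-1}(\log\cZ)'(N\tau)\to\mathcal{F}'(\tau)$.

Let $y\coloneqq R'/R$, so that $0<y\leq N/t$.
Equation~\eqref{eq:ODE} reads $y^2=N(N-1)/t^2-2(\log\cZ)''-y'$.
Integration gives, for $0<\tau_1<\tau_2$,
\begin{equation}
\int_{\tau_1}^{\tau_2}y(N\tau)^2d\tau\ \longrightarrow\ \int_{\tau_1}^{\tau_2}\big(\tau^{-2}-2\mathcal{F}''\big)d\tau=\int_{\tau_1}^{\tau_2}I'(\tau)^2d\tau,
\end{equation}
where we set $I=0$ for $\tau\geq1$.
We apply the Cauchy-Schwarz inequality on each interval of a partition and then refine the partition.
This gives
\begin{equation}
\limsup_{N\to\infty}\frac1N\log\frac{R(N\tau_2)}{R(N\tau_1)}\leq I(\tau_1)-I(\tau_2).
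\label{eq:incr}
\end{equation}

For the upper bound, Eq.~\eqref{eq:Rup} and Stirling's formula give $\limsup N^{-1}\log R(N\tau_1)\leq\log(e\tau_1/2)$.
Since $I(\tau_1)=-\log(e\tau_1/2)+O(\tau_1^2)$, letting $\tau_1\to0$ in Eq.~\eqref{eq:incr} proves $\limsup N^{-1}\log R(N\tau)\leq-I(\tau)$.

For the lower bound, it is enough by Eq.~\eqref{eq:incr} with $\tau_2=2$ to show $R(2N)\geq3/5$.
We use the basis of Eq.~\eqref{eq:basis}, in which the elements of $\fp$ are purely imaginary.
Choose $Q'\in\cM_-$ uniformly, and then a unit vector $\ell\in\Ran\Pi'$ uniformly.
The matrix $Q=Q'-2(\ell\ell^\dag-\ell^*\ell^T)$ is uniform on $\cM_+$, and $(Q_0,Q-Q')=-2\ell^\dag Q_0\ell$.

By Eq.~\eqref{eq:sing}, $Q_0+Q'$ has a nonzero kernel.
This kernel is invariant under $Q'$ and under complex conjugation.
It therefore contains a unit vector $\ell_0\in\Ran\Pi'$, for which $Q_0\ell_0=-\ell_0$.
Given $Q'$, the event $|\ell_0^\dag\ell|^2\geq3/4$ has probability $4^{1-N}$, and on it $(Q_0,Q-Q')\geq1$.
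Hence $\cZ_+\geq4^{1-N}e^t\cZ_-$.
At $t=2N$, this gives $\cZ_+\geq4\cZ_-$, i.e., $R\geq3/5$, which completes the proof.

\end{document}
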